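\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\step}[1]{\par\smallskip\textsc{Step #1}.\enspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathscr A}
\newcommand{\sS}{\mathscr S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\lh}{\mathbin{\lrcorner}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

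\title[Horizontal bubbles and Yang--Mills--Higgs fields]{Horizontal bubbles and the boundary value problem for Yang--Mills--Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Yang--Mills--Higgs (YMH) fields over a compact surface, with a free boundary condition on the section and a Neumann condition on the connection. When $\alpha$-YMH fields blow up as $\alpha\to1$, we show that the curvature forms no necks, whatever the compact fiber. The connections stay bounded in $C^1$, and they converge in $C^1$ exactly when all bubbles are orthogonal to the group orbits. At strong coupling only such horizontal bubbles can obstruct the existence of minimizing or min--max fields. For fibers with finite fundamental group, we give a necessary and sufficient condition for every homotopy class to contain a minimizer at strong coupling. We also prove smoothness up to the boundary for all $\alpha\ge1$ and all invariant supporting submanifolds.
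\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Yang--Mills--Higgs (YMH) theory couples a connection to a section of an associated fiber bundle. Yang--Mills connections, harmonic maps and Ginzburg--Landau vortices are special cases. Over a surface, and for a compact fiber, the theory inherits from harmonic maps the loss of compactness by bubbling. In this paper we determine how the connection responds to a bubble, and we use this response to prove existence theorems for fibers that do carry bubbles.

Throughout, $\Sigma$ is a compact connected oriented Riemannian surface with non-empty smooth boundary and outer unit normal $\nu$. The Lie group $G$ is compact and connected, and its Lie algebra $\fg$ carries an $\mathrm{Ad}$-invariant inner product. It acts isometrically on a closed connected Riemannian manifold $F$, and $K\subset F$ is a non-empty closed invariant submanifold. We embed $F$ equivariantly and isometrically in an orthogonal representation $\R^l$ \cite{MS}. Every principal $G$-bundle over $\Sigma$ is trivial. Thus a connection $A\in\sA$ is a $\fg$-valued $1$-form, a section with free boundary $u\in\sS_K$ is a map $(\Sigma,\partial\Sigma)\to(F,K)$, and $\nabla_Au=du+Au$. We write $L^p_k$ for Sobolev spaces, and $\sA_1^p$, $\sS^p_{1,K}$ for the connections and sections of class $L_1^p$.

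The Higgs potential is a smooth $G$-invariant function $V\colon\Sigma\times F\to[0,\infty)$. For $\alpha\ge1$ and $\eps\ge0$ put
\[
\cL_\alpha^\eps(A,u)=\int_\Sigma(1+|\nabla_Au|^2)^\alpha-1+\eps^2|F_A|^2+V(x,u),\qquad \cL^\eps=\cL^\eps_1 .
\]
For $\eps>0$, the number $1/\eps$ is the coupling constant; changing it amounts to rescaling the inner product on $\fg$. Critical points of $\cL^\eps$ are \emph{YMH fields} and those of $\cL_\alpha^\eps$ are \emph{$\alpha$-YMH fields}. On $\partial\Sigma$ they satisfy
\[
(\mathcal N)\colon\qquad \nu\lh\nabla_Au\perp T_uK,\qquad \nu\lh F_A=0 .
\]

The perturbation method of Sacks and Uhlenbeck \cite{SU} was adapted to free boundaries by Fraser \cite{Fr} and to YMH fields on closed surfaces by Song \cite{So}. Ai, Song and Zhu \cite{ASZ} treated the problem $(\mathcal N)$. By their main theorem, smooth $\alpha$-YMH fields of bounded energy subconverge as $\alpha\to1$ to a YMH field, smoothly off a finite set, and the connections converge in $C^0(\Sigma)$. At each boundary point of that set a harmonic sphere, or a harmonic disc with free boundary, splits off. This yields a YMH field in a prescribed homotopy class when there are no such spheres or discs. Ai, Li and Zhu \cite{ALZ} proved the energy identity and the no-neck property for the sections when the surface is closed and $F$ is a round sphere. As in \cite{ASZ}, their basic bound for the connection at a concentration point is in $L_2^p$ with $p<2$. For general fibers the sections behave worse, even if $G$ is trivial: necks may be infinitely long and may carry energy. See Li--Wang \cite{LW1,LW2} and, for free boundaries, Jost--Liu--Zhu \cite{JLZ2} and Gao--Zhu \cite{GZ}.

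Our first result concerns regularity. In \cite{ASZ}, smoothness up to the boundary is obtained for $\alpha>1$ under the assumption that $K$ is totally geodesic. This assumption can be removed.

\begin{mthm}\label{thm:reg}
Let $\alpha\ge1$ and $\eps>0$. Every critical point of $\cL^\eps_\alpha$ in $\sA_1^2\times\sS_{1,K}^{2\alpha}$ is smooth up to the boundary after a gauge transformation of class $L^2_2$.
\end{mthm}

To describe the blow-up, define $j_y\colon\R^l\to\fg$ for $y\in F$ by $\ip{j_y(v),\xi}=\ip{v,\xi y}$.

\begin{defn}
A \emph{bubble} is a non-constant harmonic map $\omega$ with $E(\omega):=\int|d\omega|^2<\infty$, either from the plane to $F$, or from the half-plane to $F$ with free boundary on $K$. It is \emph{horizontal} if its \emph{current} $j_\omega(d\omega)$ vanishes, that is, if $d\omega$ is everywhere orthogonal to the $G$-orbits.
\end{defn}

A bubble extends smoothly to the sphere or to the closed disc $D$. By Noether's theorem its current is coclosed, and the normal component of the current vanishes on the boundary. So there is a unique $\fg$-valued function $m_\omega$ with
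\[
*dm_\omega=j_\omega(d\omega),\qquad m_\omega(\infty)=0 .
\]
These functions are the profiles of the curvature at the concentration points.

\begin{mthm}\label{thm:blowup}
Let $\alpha_n\ge1$ tend to $1$, and let $(A_n,u_n)\in\sA_1^2\times\sS_{1,K}^{2\alpha_n}$ be critical points of $\cL^1_{\alpha_n}$ with $\cL^1_{\alpha_n}(A_n,u_n)\le\Lambda$. After passing to a subsequence and changing gauge, there are a smooth YMH field $(A_\infty,u_\infty)$ and $N\ge0$ bubbles $\omega_i$, obtained by rescaling $u_n$ at points $x^i_n$ by factors $\lambda_n^i\to0$, such that $\theta_i=\lim(\lambda^i_n)^{2-2\alpha_n}\in[1,\infty)$ and the following hold.
\begin{enumerate}
\item $(A_n,u_n)\to(A_\infty,u_\infty)$ in $C^\infty_\loc(\Sigma\setminus\cS)$, where $\cS=\{\lim_n x_n^i:1\le i\le N\}$.
\item $A_n$ is bounded in $C^1(\Sigma)$ and in $L_2^2(\Sigma)$, and $A_n\to A_\infty$ in $C^{0,\gamma}(\Sigma)$ for every $\gamma<1$.
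\item Let $m_{i,n}(x)=m_{\omega_i}((x-x_n^i)/\lambda^i_n)$ in a conformal chart, extended to $\Sigma$ by a fixed cutoff. Then
\begin{gather*}
\Bigl\|{*F_{A_n}}-{*F_{A_\infty}}-\sum_i\theta_im_{i,n}\Bigr\|_{C^0(\Sigma)}\longrightarrow0,\\
\int_\Sigma|\nabla_{A_n}F_{A_n}|^2\longrightarrow\int_\Sigma|\nabla_{A_\infty}F_{A_\infty}|^2+\sum_i\theta_i^2\int|j_{\omega_i}(d\omega_i)|^2 .
\end{gather*}
\item $A_n\to A_\infty$ in $C^1(\Sigma)$ if and only if every $\omega_i$ is horizontal. The same is true of convergence in $L_2^2(\Sigma)$.
\end{enumerate}
\end{mthm}

\begin{rmk}
Thus the curvature always satisfies an energy identity and has no necks, even when both properties fail for the sections. Convergence in $C^1$ does fail in Example~\ref{ex:sharp}, so (2) is optimal. The weights $\theta_i$ come from the weak energy identity of \cite{LW1}. Conservation laws and Lorentz spaces were used for necks of $\alpha$-harmonic maps into spheres and homogeneous spaces in \cite{LZ,BR}, and for YMH fields in \cite{ALZ}.
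\end{rmk}

Next we turn to existence. For a homotopy class $\beta$ of maps in $\sS_K$, let $I_\eps(\beta)$ be the infimum of $\cL^\eps$ over $\sA\times\beta$. A \emph{disc class} is a free homotopy class $b$ of maps $(D,\partial D)\to(F,K)$; it is trivial if it contains a constant. Put
\[
e(b)=\inf_{v\in b}\int_D|dv|^2,\qquad e_G(b)=\inf_{v\in b}\,\inf_A\int_D|\nabla_Av|^2\le e(b).
\]
For a bubble $\omega$ let $E_G(\omega)$ be the supremum of $e_G(b)$ over the disc classes \emph{associated} with $\omega$. For a disc this means its own class. For a sphere it means the classes obtained by attaching $\omega$ along a path to a constant disc in $K$.

\begin{mthm}\label{thm:min}
Consider the following statements about $(G,F,K)$.
\begin{enumerate}
\item[(i)] $E_G(\omega)<E(\omega)$ for every bubble $\omega$.
\item[(ii)] For every $\Sigma$, $V$ and $\beta$ there is $\eps_0>0$ such that $I_\eps(\beta)$ is attained by a smooth YMH field whenever $0<\eps\le\eps_0$.
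\item[(iii)] $e_G(b)<e(b)$ for every non-trivial disc class $b$.
\end{enumerate}
Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}, and \textup{(i)} holds if there is no horizontal bubble. If $\pi_1(F)$ is finite, the three statements are equivalent.
\end{mthm}

For the trivial group, (iii) is the classical hypothesis $\pi_2(F,K)=0$. For other groups it is much weaker.

\begin{mcor}\label{cor:ham}
Suppose that $F$ has a symplectic form for which a maximal torus of $G$ acts in a Hamiltonian way with finitely many fixed points. Suppose also that the orbit map $\pi_1(G)\to\pi_1(K,y)$ is onto for every $y\in K$. Then \textup{(ii)} holds for every invariant metric on $F$.
\end{mcor}

This covers toric manifolds and flag manifolds, with $K$ simply connected or an orbit with connected stabilizer. All of these fibers contain harmonic spheres.

The same mechanism applies to non-minimal critical points. Let $Z$ be a compact connected polyhedron and $\Gamma$ a homotopy class of maps $Z\to\sS_K$. Define
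\[
W_\eps=\inf\max_{z\in Z}\cL^\eps(A_z,u_z),
\]
the infimum being over continuous families in $\sA\times\sS_K$ with $(u_z)\in\Gamma$. Then $W_\eps\downarrow W_0$ as $\eps\downarrow0$.

\begin{mthm}\label{thm:minmax}
Suppose that no horizontal bubble has $E(\omega)\le W_0$. Then for all small $\eps>0$ there is a smooth critical point $(A_\eps,u_\eps)$ of $\cL^\eps$, with $u_\eps$ homotopic to the maps $u_z$, such that $\cL^\eps(A_\eps,u_\eps)\ge W_\eps$ and $\cL^\eps(A_\eps,u_\eps)\to W_0$ as $\eps\to0$.
\end{mthm}

\begin{rmk}
One would like (ii) to hold at every coupling, or at least with $\eps_0$ independent of $\beta$. Both statements are false. Example~\ref{ex:sharp} has no horizontal bubbles, and for each $\eps$ some class has no minimizer. A threshold of this kind is known for the Ginzburg--Landau functional with prescribed boundary degree \cite{BMR}. We do not know whether (iii) implies (i) when $\pi_1(F)$ is infinite, or whether the energy in Theorem~\ref{thm:minmax} can be taken equal to $W_\eps$.
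\end{rmk}

Section~\ref{sec:functional} introduces a further perturbation of the functional, verifies the Palais--Smale condition and proves Theorem~\ref{thm:reg}. Section~\ref{sec:estimates} contains the estimates near a concentration point, and Section~\ref{sec:blowup} the proof of Theorem~\ref{thm:blowup}. The existence results and two examples are in Section~\ref{sec:existence}. The known results that we use are stated in Appendix~\ref{sec:app}. We pass to subsequences without changing notation.

\section{The perturbed functional}\label{sec:functional}

For Theorem~\ref{thm:minmax} we need to penalize the current. For $s\in[0,1]$ put
\[
J=j_u(\nabla_Au),\qquad\cJ(A,u)=\int_\Sigma|J|^2,\qquad\cL^\eps_{\alpha,s}=\cL^\eps_\alpha+s\cJ .
\]
We write $p=2\alpha$ and
\[
f=*F_A,\qquad\Upsilon=\alpha(1+|\nabla_Au|^2)^{\alpha-1},\qquad P=\Upsilon\nabla_Au+sJu .
\]
A pair $(A,u)\in\sA_1^2\times\sS^p_{1,K}$ is \emph{critical} if
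\begin{equation}\label{eq:var}
\int_\Sigma\ip{P,\nabla_A\psi+au}+s\ip{\nabla_Au,J\psi}+\eps^2\ip{F_A,D_Aa}+\tfrac12d_yV(\psi)=0
\end{equation}
for all $a\in L_1^2$ and all $\psi\in L_1^p\cap L^\infty$ that are tangent to $F$ along $u$ and to $K$ along $u|_{\partial\Sigma}$. Taking $\psi=0$ gives
\begin{equation}\label{eq:f}
\eps^2*D_Af=j_u(P)\ \text{ in }\Sigma,\qquad f=0\ \text{ on }\partial\Sigma .
\end{equation}
Every admissible $\psi$ is a finite sum of fields $\chi\,Y(u)$, where $\chi\in L_1^p\cap L^\infty$, $Y$ is a smooth vector field on $F$, and either $Y$ is tangent to $K$ or $\chi|_{\partial\Sigma}=0$. We use these test fields whenever we pass to a limit in \eqref{eq:var}.

\subsection{The Palais--Smale condition}
For $\alpha>1$ we measure variations by the gauge invariant norm
\begin{equation}\label{eq:norm}
\|(a,\psi)\|=\|a\|_{L^2}+\|\nabla_Aa\|_{L^2}+\|\psi\|_{L^p}+\|\nabla_A\psi\|_{L^p}.
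\end{equation}
The following is a variant of the Palais--Smale lemmas of \cite{So,ASZ}.

\begin{lem}\label{lem:PS}
Fix $\alpha>1$ and $\eps>0$. Suppose that $\cL_\alpha^\eps(A_n,u_n)$ is bounded, $s_n\to s$, and $\|D\cL^\eps_{\alpha,s_n}(A_n,u_n)\|\to0$. Then, along a subsequence and modulo gauge, $A_n\rightharpoonup A$ in $L_1^2$, $F_{A_n}\to F_A$ in $L^2$ and $u_n\to u$ in $L_1^p$, where $(A,u)$ is critical for $\cL^\eps_{\alpha,s}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gauge} we may assume that $A_n\to A$ weakly in $L_1^2$ and strongly in every $L^q$, $q<\infty$. Then $u_n\to u$ weakly in $L_1^p$ and uniformly. Test with $a=A_n-A$. Since $P_n$ is bounded in $L^{p/(p-1)}$ and $D_{A_n}a=F_{A_n}-F_A+o(1)$ in $L^2$, we get $\int\ip{F_{A_n},F_{A_n}-F_A}\to0$. So the curvatures converge strongly.

Choose an auxiliary metric on $F$ for which $K$ is totally geodesic, and test with $\psi_n=-\exp_{u_n}^{-1}u$, computed in that metric. This field is admissible, tends to $0$ uniformly, and satisfies $\psi_n-(u_n-u)\to0$ in $L_1^p$. Hence $\int\ip{P_n,\nabla_{A_n}u_n-\nabla_Au}\to0$. As a function of $\zeta=\nabla_Au$, the form $P$ satisfies $\ip{P(\zeta)-P(\zeta'),\zeta-\zeta'}\ge c|\zeta-\zeta'|^p$. Therefore $\nabla_{A_n}u_n\to\nabla_Au$ in $L^p$, and we can pass to the limit in \eqref{eq:var}.
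\end{proof}

\subsection{Smoothness of critical points}
We say that $A$ is in \emph{good gauge} if, for some smooth connection $A_0$,
\[
D_{A_0}^*(A-A_0)=0,\qquad\nu\lh A=\nu\lh A_0=0 .
\]
Every connection in $\sA_1^2$ can be put in good gauge (Lemma~\ref{lem:gauge}). Thus Theorem~\ref{thm:reg} follows from the next proposition. Its proof uses the freezing method of Campanato, as in \cite{Gi,GM}. The frozen problem has a reflection symmetry for every $K$, although the original problem does not.

\begin{prop}\label{prop:reg}
Let $\alpha>1$ and $s\in[0,1]$, or let $\alpha=1$ and $s=0$. A critical point of $\cL^\eps_{\alpha,s}$ in good gauge is smooth on $\Sigma$.
\end{prop}

\begin{proof}
\step1 \emph{H\"older continuity.} By \eqref{eq:f}, $f\in L_1^q$ for some $q>1$, so $f\in L^{q'}$ for some $q'>2$. The gauge condition and Lemma~\ref{lem:hodge} give $A\in L_1^{q'}$. If $\alpha>1$, then $u\in L_1^p$ is H\"older continuous. If $\alpha=1$, we integrate $\ip{Au,d\psi}$ by parts, using $\nu\lh A=0$. This shows that $u$ solves the free boundary problem weakly with tension field in $L^2$, and Lemma~\ref{lem:harm} applies. In both cases $A,u\in C^{0,\sigma}$ for some $\sigma>0$.

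\step2 \emph{The frozen problem.} We work at the boundary, the interior being simpler. Take a conformal half-disc $\{x^2\ge0\}$. Take Fermi coordinates $y=(y',y'')$ on $F$, so that $K=\{y''=0\}$ and the $y''$-directions are normal to $K$. Write the part of the integrand that involves $u$ as $Q(x,u,\nabla u)$, and put $\ip\zeta=(1+|\zeta|^2)^{1/2}$. Then
\begin{gather*}
c\ip\zeta^{p-2}\,\mathrm{Id}\le Q_{\zeta\zeta}\le C\ip\zeta^{p-2}\,\mathrm{Id},\qquad|Q_y|\le C\ip\zeta^p,\\
|Q_\zeta(x,u(x),\zeta)-Q_\zeta(x_0,u(x_0),\zeta)|\le C|x-x_0|^\sigma\ip\zeta^{p-1}.
\end{gather*}
Extend $u'$ evenly and $u''$ oddly in $x^2$. Let $B_r=B_r(x_0)$ either lie in the half-disc or have its center on $\{x^2=0\}$. Put $Q_0=Q(x_0,u(x_0),\cdot)$, and let $v$ minimize $\int_{B_r}Q_0(\nabla v)$ subject to $v=u$ on $\partial B_r$.

Suppose that $x_0$ is on the boundary. The reflection $y''\mapsto-y''$ is an isometry of $T_{u(x_0)}F$ which fixes the tangent space of the orbit, and $A_2(x_0)=0$. Hence $Q_0$ is invariant under the simultaneous reflection of $x^2$ and $y''$. By uniqueness $v$ has the same parity as $u$, so $u-v$ is an admissible test field on the half-disc.

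Let $H(\zeta)=\ip\zeta^{(p-2)/2}\zeta$. This is a bijection, and $|H(\zeta)-H(\zeta_0)|^2$ is comparable to $(\ip\zeta+\ip{\zeta_0})^{p-2}|\zeta-\zeta_0|^2$. For $\rho\le r$ and every constant $\zeta_0$, difference quotients give
\[
\int_{B_{\rho/2}}|\nabla H(\nabla v)|^2\le\frac C{\rho^2}\int_{B_\rho\setminus B_{\rho/2}}\ip{\nabla v}^{p-2}|\nabla v-\zeta_0|^2\le\frac C{\rho^2}\int_{B_\rho\setminus B_{\rho/2}}|H(\nabla v)-H(\zeta_0)|^2 .
\]
Choose $H(\zeta_0)$ to be the mean of $H(\nabla v)$ on the annulus, apply the Poincar\'e inequality, and fill the hole. With $\Phi(v,\rho)=\inf_c\int_{B_\rho}|H(\nabla v)-c|^2$, we obtain for some $\gamma>0$
\[
\Phi(v,\rho)\le C(\rho/r)^{2+2\gamma}\Phi(v,r),\qquad\int_{B_\rho}\ip{\nabla v}^p\le C(\rho/r)^2\int_{B_r}\ip{\nabla v}^p .
\]
The second estimate follows from the first by summing the differences of dyadic means.

\step3 \emph{Comparison.} By minimality $\int_{B_r}\ip{\nabla v}^p\le C\int_{B_r}\ip{\nabla u}^p$. After decreasing $\sigma$ we have $|u-v|\le Cr^\sigma$. This follows from Morrey's inequality if $p>2$, and from the maximum principle if $p=2$, since $v$ is then harmonic. Testing both equations with $u-v$ gives
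\[
\int_{B_r}|H(\nabla u)-H(\nabla v)|^2\le C\int_{B_r}\bigl(DQ_0(\nabla u)-DQ_0(\nabla v)\bigr)\cdot\nabla(u-v)\le Cr^\sigma\int_{B_r}\ip{\nabla u}^p .
\]
Consequently
\begin{align*}
\int_{B_\rho}\ip{\nabla u}^p&\le C\bigl((\rho/r)^2+r^\sigma\bigr)\int_{B_r}\ip{\nabla u}^p,\\
\Phi(u,\rho)&\le C(\rho/r)^{2+2\gamma}\Phi(u,r)+Cr^\sigma\int_{B_r}\ip{\nabla u}^p .
\end{align*}
We apply the iteration lemma \cite[Ch.~III, Lem.~2.1]{Gi} to boundary discs, and then to interior discs starting from the radius at which they touch the boundary. The first inequality gives $\int_{B_r}\ip{\nabla u}^p\le Cr^{2-\sigma/2}$. The second then gives $\Phi(u,r)\le Cr^{2+\gamma'}$ for some $\gamma'>0$. By Campanato's theorem $H(\nabla u)$ is H\"older continuous, and so is $\nabla u$.

\step4 \emph{Higher regularity.} Suppose that $u\in C^{k,\gamma}$ and $A\in C^{k-1,\gamma}$ with $k\ge1$. Then \eqref{eq:f} and Lemma~\ref{lem:hodge} give $A\in C^{k,\gamma}$. Tangential difference quotients of $u$ solve a linear system in divergence form, with coefficients and data in $C^{k-1,\gamma}$. Its leading matrix is positive definite, and the boundary conditions are Dirichlet for $u''$ and natural for $u'$. Schauder theory \cite[Ch.~6]{Mo} gives $\partial_1u\in C^{k,\gamma}$. Solving the equation for $\partial_2^2u$ gives $u\in C^{k+1,\gamma}$, and we conclude by induction. The estimates of this step are local, and uniform for $\alpha$ in a bounded set.
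\end{proof}

\section{Estimates near a concentration point}\label{sec:estimates}

We use conformal coordinates in which $\partial\Sigma$ is straight and the metric is $e^{2w}|dx|^2$, with $w$ and $|dw|$ bounded above. Dilations of a fixed chart and the logarithmic coordinates of Section~\ref{sec:neck} are of this kind. Derivatives and norms in such coordinates are Euclidean.

\subsection{Rescaling}
Let $(A,u)\in L_1^4\times L_2^4$ be critical for $\cL^\eps_{\alpha,s}$, with $\nu\lh A=0$. The equation for $u$ reads
\[
(\Upsilon+sj_u^*j_u)\bigl(\nabla_A^*\nabla_Au\bigr)^\top=\ip{d\Upsilon,\nabla_Au}+O(|\nabla_Au|^2+e^{2w}),
\]
where $\top$ is the projection to $T_uF$. The operator on the left is at least $\Upsilon\ge1$, and
\[
|d\Upsilon|\,|\nabla_Au|\le C(\alpha-1)\Upsilon\bigl(|\nabla\nabla_Au|+|\nabla_Au|\bigr).
\]
Therefore, in $\R^l$ or in any fixed chart of $F$,
\begin{equation}\label{eq:lap}
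|\Delta u|\le C(\alpha-1)\bigl(|\nabla^2u|+|\nabla u|\bigr)+C\bigl(|\nabla u|^2+|A|^2+|A|+|\nabla A|+e^{2w}\bigr).
\end{equation}
The boundary condition is $\nu\lh P\perp T_uK$. Pairing it with the projection $v$ of $\partial_\nu u$ to $T_uK$ gives $\Upsilon|v|^2+s|j_u(v)|^2=0$. Thus $\partial_\nu u\perp T_uK$.

\begin{lem}\label{lem:local}
There is $\alpha_0>1$ with the following property. Let $\alpha\le\alpha_0$, and let $U'\Subset U$ be coordinate domains, which may meet $\partial\Sigma$. If $\sup_U|\nabla u|+\|A\|_{L^4_1(U)}\le L$, then
\[
\|\nabla u\|_{L_1^4(U')}\le C(L,U,U')\Bigl(\|\nabla u\|_{L^2(U)}+\|A\|_{L_1^4(U)}+\sup_Ue^{2w}\Bigr).
\]
\end{lem}

\begin{proof}
On discs and half-discs of radius depending on $L$, the map $u$ takes values in one of finitely many charts, which are Fermi charts for the half-discs. There $\partial_2u'=0$ and $u''=0$ on the boundary, so reflection preserves $L_2^4$. Apply the interior $L^4$ estimate for $\Delta$ to $u$ minus its mean. The term $C(\alpha-1)|\nabla^2u|$ in \eqref{eq:lap} is absorbed if $\alpha_0$ is close to $1$. Since $|\nabla u|^2\le L|\nabla u|$, the other terms are handled by interpolation and the Poincar\'e inequality.
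\end{proof}

An \emph{$s$-bubble} is a bubble for the invariant metric $|v|^2+s|j_y(v)|^2$ on $F$. Its energy and current are still computed with the original metric. A \emph{scale} is a sequence $(x_n,\lambda_n)$, with $x_n$ convergent and $\lambda_n\to0$, such that either $x_n\in\partial\Sigma$ or $\dist(x_n,\partial\Sigma)/\lambda_n\to\infty$. Any sequence with $\lambda_n\to0$ gives a scale after $x_n$ is moved by $O(\lambda_n)$, and we do this without comment. In a conformal chart, $\hat A_n$ and $\hat u_n$ denote the pullbacks under $x\mapsto x_n+\lambda_nx$. Their domains exhaust the plane or the half-plane.

\begin{lem}\label{lem:rescale}
Let $(A_n,u_n)$ be smooth critical points of $\cL^{\eps_n}_{\alpha_n,s_n}$, where
\[
\alpha_n\to1,\qquad0<\eps_n\le1,\qquad\eps_n^{\alpha_n-1}\to1,\qquad\cL^{\eps_n}_{\alpha_n}(A_n,u_n)\le\Lambda .
\]
Put $M_n=\max|\nabla_{A_n}u_n|$.
\begin{enumerate}
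\item Suppose that $\eps_nM_n\to\infty$, and rescale at a maximum point by $\lambda_n=1/M_n$. Along a subsequence $M_n^{\alpha_n-1}$ is bounded and, in suitable gauges, $\hat A_n\to0$ in $C^0_\loc$ and $\hat u_n$ converges in $C^1_\loc$ to an $s$-bubble with $s\in[0,1]$. If all $s_n$ vanish, then $s=0$.
\item Suppose that $\eps_n\to0$ and $\eps_nM_n$ is bounded. Then $\cJ(A_n,u_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $s_n\to s_\infty$. In case (2), rescale at a maximum point of $|f_n|$ by $\lambda_n=\eps_n$. In both cases put $\hat f_n(x)=\lambda_n^2f_n(x_n+\lambda_nx)$. The energy bound and \eqref{eq:f} give
\[
\|\hat f_n\|_{L^2}\le C\lambda_n/\eps_n,\qquad|D_{\hat A_n}\hat f_n|\le C(\lambda_n/\eps_n)^2\lambda_n^{2-2\alpha_n}\le C\lambda_n/\eps_n .
\]
Hence $|\hat f_n|\le C\lambda_n/\eps_n$. Use the axial gauge, in which $\hat A_{n,2}=0$ everywhere and $\hat A_{n,1}=0$ on $\{x^2=0\}$. Integrating the curvature in $x^2$, we get $|\hat A_n|+|\nabla\hat A_n|\le C_R\lambda_n/\eps_n$ on $B_R$. By Lemma~\ref{lem:local}, $\hat u_n$ converges weakly in $L^4_{2,\loc}$ and strongly in $C^1_\loc$.

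(1) Here $\hat A_n\to0$ and the limit $\omega$ is not constant. So $|\nabla_{A_n}u_n|\ge c/\lambda_n$ on a set of area $c\lambda_n^2$, and $\lambda_n^{2-2\alpha_n}\le C(\Lambda+|\Sigma|)$. Let $\theta\ge1$ be the limit of $\lambda_n^{2-2\alpha_n}$. Since $(\lambda_n^2+t^2)^{\alpha_n-1}t\to t$ uniformly for bounded $t$,
\begin{equation}\label{eq:theta}
\Upsilon_n\nabla_{\hat A_n}\hat u_n\longrightarrow\theta\,d\omega\quad\text{locally uniformly.}
\end{equation}
By \eqref{eq:var}, $\omega$ is critical for $\int\theta|d\omega|^2+s_\infty|j_\omega(d\omega)|^2$. So it is an $(s_\infty/\theta)$-bubble.

(2) Now $\lambda_n^{2-2\alpha_n}\to1$. The limit $(A,u)$ is a critical point of finite energy of $\int q(\nabla_Au,\nabla_Au)+|f|^2$ on the plane or half-plane, where $q(v,v)=|v|^2+s_\infty|j_u(v)|^2$. Both $A$ and $f=\lim\hat f_n$ are locally Lipschitz. Let $X$ be a compactly supported vector field tangent to the boundary. The variation $(a,\psi)=(X\lh F_A,X\lh\nabla_Au)$ is admissible, and it gives the Pohozaev identity
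\[
\int\bigl(2q(\nabla_{A,i}u,\nabla_{A,k}u)-q(\nabla_Au,\nabla_Au)\delta_{ik}\bigr)\partial_iX^k+|f|^2\operatorname{div}X=0 .
\]
Take $X=\chi(|x|/R)\,x$ with a cutoff $\chi$ and let $R\to\infty$. The first tensor is trace free, so $f=0$. By the choice of the centers, $\eps_n^2\max|f_n|\to0$.

Finally, test \eqref{eq:var} on $\Sigma$ with $a=J_n$. In an oriented orthonormal frame,
\[
\ip{P,Ju}\ge|J|^2,\qquad\ip{F_A,D_AJ}=|fu|^2+2\ip{\nabla_{A,2}u,f\nabla_{A,1}u}.
\]
Hence $\cJ(A_n,u_n)\le C\Lambda\,\eps_n^2\max|f_n|\to0$. The argument applies to every subsequence, which proves (2).
\end{proof}

\subsection{The curvature on a neck}\label{sec:neck}
The next estimate does not require the energy of the neck to be small. We use the Lorentz space $L^{2,1}$, whose norm on $1$-forms is invariant under dilations.

\begin{lem}\label{lem:neck}
Given $L$, there are $\eta_0>0$ and $C$ with the following property. Let $(A,u)$ be a smooth critical point of $\cL^1_\alpha$ with $\alpha\le\alpha_0$, $\nu\lh A=0$ and
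\[
\sup\Upsilon+\|A\|_{L_1^4(\Sigma)}+\|du\|_{L^2(\Sigma)}\le L .
\]
In a fixed conformal chart, let $\{e^{-10}r_1<|x|<e^{10}r_2\}$ be an interior annulus, or a half-annulus centered on $\partial\Sigma$, on which $|x|\,|\nabla u|\le\eta\le\eta_0$. Then
\[
\|df\|_{L^{2,1}(\{r_1<|x|<r_2\})}\le C\tau^{1/2},\qquad\tau:=\eta+r_2+\alpha-1 .
\]
\end{lem}

\begin{proof}
Write $x=e^{t+i\vartheta}$, where $\vartheta$ ranges over $S=\R/2\pi\mathbb Z$ or over $S=[0,\pi]$. From now on derivatives and norms refer to $(t,\vartheta)$. Let $Z_k=[k,k+1]\times S$. Each step below loses at most two of these pieces at either end, for which the factors $e^{\pm10}$ leave room.

\step1 \emph{The angular derivative is small.} We have $\|A\|_{L_1^4(Z_k)}\le Ce^k$, and the conformal factor is at most $Ce^{2k}$ on $Z_k$. Put
\[
d_k=\|\nabla^2u\|_{L^2(Z_k)},\qquad c_k=d_k+\sup_{Z_k}|\nabla u| .
\]
Lemma~\ref{lem:local} gives $c_k\le C\tau$ and $\sum c_k^2\le C$. By \eqref{eq:lap}, $\|\Delta u\|_{L^2(Z_k)}\le C(\tau c_k+e^k)$. We integrate the identity
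\[
|\nabla^2u|^2=|\Delta u|^2+2\partial_t\ip{u_\vartheta,u_{t\vartheta}}-2\partial_\vartheta\ip{u_\vartheta,u_{tt}}
\]
against a cutoff in $t$ which varies only on two end pieces. If $S=[0,\pi]$, then along each side $u$ is a curve in $K$ and $u_\vartheta\perp T_uK$, so $|\ip{u_\vartheta,u_{tt}}|\le C|\nabla u|^3$ there. Thus
\[
\sum d_k^2\le C\tau^2+C\sum c_k^3\le C\tau .
\]

Next we claim that $\sup_S|u_\vartheta|\le C\int_S|u_{\vartheta\vartheta}|$ for each $t$. On the circle this holds because $u_\vartheta$ has mean zero. On the interval,
\[
u(t,\pi)-u(t,0)=\pi u_\vartheta(t,0)+O\Bigl(\int_S|u_{\vartheta\vartheta}|\Bigr).
\]
The vector $u_\vartheta(t,0)$ is normal to $K$. The left side is a chord of $K$, so its normal component is $O(\eta\sup_S|u_\vartheta|)$. The claim follows if $\eta_0$ is small. With the Sobolev inequality it gives $\|u_\vartheta\|_{L^4(Z_k)}\le Cd_k$.

\step2 \emph{The equation for $f$.} By \eqref{eq:f},
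\begin{equation}\label{eq:divcurl}
\Upsilon^{-1}*df=\Omega+\Omega',\qquad\Omega=j_u(du),\qquad|\Omega'|\le C|A|(1+|f|).
\end{equation}
Put $g_k=c_kd_k+e^{k/2}$. By the Cauchy--Schwarz inequality, $\sum g_k\le C\tau^{1/2}$. Since $f$ is bounded in $L^4(\Sigma)$, we have $\|f\|_{L^4(Z_k)}\le Ce^{-k/2}$. Moreover $\ip{*d\Omega,\xi}=2\ip{u_\vartheta,\xi u_t}$ for $\xi\in\fg$. Hence
\[
\|d\Omega\|_{L^4(Z_k)}+\|\Omega'\|_{L^4(Z_k)}\le Cg_k .
\]
If $S$ is the circle and $\bar u(t)$ is the mean of $u$, then $\int_S\ip{\Omega,\xi}=\int_S\ip{u_\vartheta,\xi(u-\bar u)}\,d\vartheta$, which is quadratic in $u_\vartheta$. In that case \eqref{eq:divcurl} also gives
\begin{equation}\label{eq:flux}
\Bigl\|\int_S\Upsilon^{-1}f_t\,d\vartheta\Bigr\|_{L^2(k,k+1)}\le Cg_k .
\end{equation}

\step3 \emph{Summation.} Let $\bar f(t)$ be the mean of $f$ if $S$ is the circle. If $S$ is the interval, $f$ vanishes on the sides and we put $\bar f=0$. In both cases $\|f-\bar f\|_{L^2(S)}\le\|f_\vartheta\|_{L^2(S)}$. Fix $k$, let $\chi$ be a cutoff as in Step 1, and put $h=\chi(t)e^{-\kappa|t-k|}$ and $\varphi=h^2(f-\bar f)$. Wedging \eqref{eq:divcurl} with $d\varphi$ and integrating gives
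\[
\int h^2\Upsilon^{-1}|\nabla f|^2=\int h^2\Upsilon^{-1}\ip{\bar f',f_t}-2\int hh'\Upsilon^{-1}\ip{f_t,f-\bar f}-\int\ip{\varphi,d\Omega}+\int\ip{d\varphi\wedge\Omega'}.
\]
The first term on the right is controlled by \eqref{eq:flux}. If $\kappa=\kappa(L)>0$ is small, the second is absorbed, except for the part containing $\chi'$. On the two end pieces, \eqref{eq:divcurl} gives $\|\nabla f\|_{L^2}\le C\tau^{1/2}$ directly. We add $\tau^{1/2}$ to $g_\ell$ for these two values of $\ell$ and obtain
\[
\|\nabla f\|_{L^2(Z_k)}\le C\Bigl(\sum_\ell e^{-2\kappa|k-\ell|}g_\ell^2\Bigr)^{1/2}\le C\sum_\ell e^{-\kappa|k-\ell|}g_\ell .
\]
The components of $f$ solve the uniformly elliptic equation $d(\Upsilon^{-1}*df)=d\Omega+d\Omega'$. Apply Meyers' estimate \cite{Me}, after odd reflection in the sides if $S=[0,\pi]$. It shows that the last bound also holds for $\|\nabla f\|_{L^q(Z_k)}$ with some $q=q(L)>2$. This norm controls the $L^{2,1}$ norm of $df$ on $\{e^k<|x|<e^{k+1}\}$. Summing over $k$ proves the lemma.
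\end{proof}

\section{Convergence of the gauge field}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
\step1 \emph{Choice of gauge.} By Theorem~\ref{thm:reg} we may assume that the fields are smooth. Along a subsequence $\Upsilon_n$ is uniformly bounded. This is clear if $M_n$ is bounded, and otherwise it follows from Lemma~\ref{lem:rescale}(1). By \eqref{eq:f} and Kato's inequality, $|f_n|$ is bounded in $L_1^2$, and hence in $L^4$. By Lemma~\ref{lem:gauge} we may arrange that $A_n\to A_\infty$ weakly in $L^4_1$ and uniformly, that $A_\infty$ is in good gauge, and that
\[
a_n=A_n-A_\infty\quad\text{satisfies}\quad D_{A_\infty}^*a_n=0,\quad\nu\lh a_n=0 .
\]
In this gauge $u_n\in L^4_2$.

\step2 \emph{A pointwise bound.} Two scales are \emph{equivalent} if their radii are comparable and their centers are a bounded number of radii apart. At every scale $\hat A_n\to0$ in $L^4_{1,\loc}$. Suppose that $\lambda_n\ge c/M_n$ and that $d\hat u_n$ is locally bounded off a finite set. As in Lemma~\ref{lem:rescale}(1), $\hat u_n$ then converges in $C^1_\loc$ off that set and \eqref{eq:theta} holds. By Lemma~\ref{lem:harm} the limit is a bubble or a constant. Bubbles at inequivalent scales draw their energy from disjoint sets, so their number is bounded.

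Start with $\rho_n=1$. Once some scales $(x_n^i,\lambda_n^i)$ have been chosen, put $\rho_n(x)=\min_i(\lambda_n^i+\dist(x,x_n^i))$. If $\max\rho_n|du_n|\to\infty$ along a subsequence, let $x_n$ be a maximum point and $\lambda_n=1/|du_n(x_n)|$. Since $\rho_n$ is $1$-Lipschitz and $\rho_n(x_n)/\lambda_n\to\infty$, the rescaled gradients are locally bounded and we obtain a bubble. The function $\rho_n|du_n|$ is bounded within distance $O(\lambda^i_n)$ of each earlier center. It follows that $\dist(x_n,x^i_n)/(\lambda_n+\lambda_n^i)\to\infty$. So the process stops, and then
\begin{equation}\label{eq:rho}
|du_n|\le C/\rho_n .
\end{equation}

Let $\cS$ be the set of limits of the centers. By Lemma~\ref{lem:local}, $u_n\to u_\infty$ in $C^{1,\gamma}_\loc(\Sigma\setminus\cS)$ for $\gamma<1/2$. The limit satisfies \eqref{eq:var} with $\alpha=1$, first off $\cS$ and then on $\Sigma$, since points have zero capacity. It is smooth by Proposition~\ref{prop:reg}. Now $A_n$ is in good gauge relative to $A_\infty$, so $(A_n,u_n)$ is smooth too. Step 4 of the proof of that proposition gives (1).

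\step3 \emph{Bodies and necks.} We use the usual decomposition, compare \cite{Pa,JLZ1}. Fix a conformal chart of radius $2$ at a point of $\cS$. At each center $x_n^i$ tending to this point, \emph{mark} the following radii: $\lambda_n^i$, $1$, the distances to the other such centers, and $\dist(x^i_n,\partial\Sigma)$ if this is positive and tends to $0$. We may assume that all ratios converge in $[0,\infty]$, and we identify comparable radii.

Let $r_n\ll r_n'$ be consecutive marked radii at $x_n^i$. Suppose that, along a subsequence, $\varrho_n|du_n|\ge c>0$ at a point at distance $\varrho_n$ from $x_n^i$, where $r_n\ll\varrho_n\ll r_n'$. By \eqref{eq:rho} this gives a bubble at a new scale. We then mark $\varrho_n$ at all centers within $o(\varrho_n)$ of $x^i_n$. This can happen only finitely often.

For large $R$, consider two kinds of sets.
\begin{itemize}
\item The \emph{body} of a marked radius $r_n\to0$ at $x^i_n$ is $B_{Rr_n}(x_n^i)$, with the discs $B_{r_n/R}(x_n^k)$ removed for all centers with $\lambda_n^k\ll r_n$. There the rescaled maps converge to a bubble or a constant.
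\item The \emph{neck} between consecutive marked radii is $\{Rr_n<|x-x_n^i|<r_n'/R\}$. There $|x-x_n^i|\,|du_n|\to0$ uniformly, as first $n\to\infty$ and then $R\to\infty$.
\end{itemize}
By looking at the nearest center, one sees that these sets cover the $1/R$-neighborhood of the centers. Since the distance to $\partial\Sigma$ has been marked, each neck is either an interior annulus, or lies in a half-annulus with comparable radii centered on $\partial\Sigma$. Let $\omega_1,\dots,\omega_N$ be the non-constant limits on the bodies, one for each equivalence class of scales. From now on $(x_n^i,\lambda_n^i)$ denote their scales.

\step4 \emph{The curvature.} We claim that
\begin{equation}\label{eq:main}
\|d\mathcal E_n\|_{L^{2,1}(\Sigma)}\longrightarrow0,\qquad\mathcal E_n=f_n-f_\infty-\sum_i\theta_im_{i,n}.
\end{equation}
Each $m_{\omega_i}$ is smooth on the sphere or the closed disc, so
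\begin{equation}\label{eq:decay}
|dm_{i,n}|\le C\lambda_n^i\bigl(\lambda_n^i+|x-x_n^i|\bigr)^{-2}.
\end{equation}
Fix $R$. Outside the bodies and necks, $d\mathcal E_n\to0$ uniformly by (1).

On a rescaled body with limit $\omega$, \eqref{eq:theta} shows that $*df_n=\Upsilon_nJ_n-*[A_n,f_n]$ converges in $L^4$ to $\theta j_\omega(d\omega)$. This limit is zero if $\omega$ is constant, and otherwise it is canceled by the profile of $\omega$. The rescalings of $df_\infty$ and, by \eqref{eq:decay}, of all the other $dm_{i,n}$ tend to zero uniformly. So the bodies contribute $o(1)$ to \eqref{eq:main}.

On a neck with center $x_n$, each quantity $\lambda^i_n+|x_n^i-x_n|$ is comparable to a marked radius. So it is either $O(r_n)$ or at least $cr_n'$. With $r=|x-x_n|$, \eqref{eq:decay} gives
\[
r\bigl(|dm_{i,n}|+|df_\infty|\bigr)\le C(r_n/r+r/r_n').
\]
These terms therefore have $L^{2,1}$ norm at most $C/R$ on the neck. By Lemma~\ref{lem:neck}, the norm of $df_n$ on the neck tends to $0$ as $n\to\infty$ and then $R\to\infty$. This proves \eqref{eq:main}.

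Since $\mathcal E_n\to0$ in $L^1$, the first assertion of (3) follows from the embedding in Lemma~\ref{lem:hodge}. The forms $df_\infty,dm_{1,n},\dots,dm_{N,n}$ are asymptotically orthogonal in $L^2$, because the scales are inequivalent. Also $[A_n,f_n]\to[A_\infty,f_\infty]$ in $L^2$. So \eqref{eq:main} gives the second assertion as well.

\step5 \emph{The connection.} The functions $*da_n-(f_n-f_\infty)$ and $d^*a_n$ are sums of linear and quadratic terms in $a_n$ with smooth coefficients. As $f_n\to f_\infty$ in $L^4$, Lemma~\ref{lem:hodge} gives first $a_n\to0$ in $L_1^4$, and then
\[
\|a_n\|_{C^1}+\|a_n\|_{L_2^2}\le C\|df_n-df_\infty\|_{L^{2,1}}+o(1)\le C\sum_i\theta_i\|j_{\omega_i}(d\omega_i)\|_{L^{2,1}}+o(1).
\]
This proves (2), and it proves convergence in both norms if all bubbles are horizontal. Conversely, convergence in $L^2_2$ forces all currents to vanish, by (3). Convergence in $C^1$ gives $\sum\theta_im_{i,n}\to0$ uniformly. On the rescaled body of $\omega_i$ the gradients of the other terms tend to zero, so $dm_{\omega_i}=0$. This proves (4).
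\end{proof}

\section{Existence at strong coupling}\label{sec:existence}

Our gauge transformations are continuous, hence homotopic to smooth ones. So if one of them changes the homotopy class of a section, a further smooth gauge transformation restores the class. We use this without comment.

\subsection{Minimizers}
We first record the cost of attaching a disc to a given pair.

\begin{lem}\label{lem:attach}
\begin{enumerate}
\item Let $(A,u)$ be smooth, $z\in\partial\Sigma$ and $b\in\pi_2(F,K,u(z))$. Let $\beta$ be the class obtained by attaching $b$ to $u$ at $z$. Then $I_0(\beta)\le\cL^0(A,u)+e_G(b)$, and $I_\eps(\beta)\le\cL^0(0,u)+e(b)$ for every $\eps$.
\item If $b$ is associated with a bubble $\omega$, then $e(b)\le E(\omega)$. If $\omega$ is not horizontal, then $E_G(\omega)<E(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use three operations.
\begin{itemize}
\item A smooth pair can be made \emph{trivial} near a point, meaning that $A=0$ and $u$ is constant there. Cutting off at radius $r$, in Fermi coordinates at a boundary point, costs $O(r^2)$ in $\cL^0$.
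\item A pair on the disc or the sphere which is trivial near a point, a boundary point for the disc, can be moved conformally into an arbitrarily small half-disc or disc. This preserves $\int|\nabla_Av|^2$.
\item A path can be traversed linearly in $\log|x|$ on $\{r'<|x|<r\}$ with Dirichlet energy $O(1/\log(r/r'))$.
\end{itemize}
For (1), make $(A,u)$ trivial on a half-disc of radius $r$ at $z$. Put a nearly optimal pair for $e_G(b)$ into a much smaller half-disc. Join the two by a path in $K$ chosen so that the attached element is $b$. The potential contributes $O(r^2)$. If all connections are zero, there is no curvature, and we get the second inequality.

For (2), the same construction gives $e(b)\le E(\omega)$ and $e_G(b)\le\int|\nabla_A\omega|^2$, for every associated $b$ and every smooth $A$ on the sphere or disc. For $A=-tj_\omega(d\omega)$ the last integral equals $E(\omega)-2t\int|j_\omega(d\omega)|^2+O(t^2)$.
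\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
\step1 (i)$\Rightarrow$(ii). Fix $\Sigma$, $V$ and $\beta$. For $\alpha>1$ and $\eps>0$, Lemma~\ref{lem:gauge} and weak lower semicontinuity give a minimizer of $\cL_\alpha^\eps$ in the class $\beta$. By Theorem~\ref{thm:reg} we may take it to be smooth. As $\alpha\to1$ the minimum tends to $I_\eps(\beta)$. If $\max|\nabla_Au|$ stays bounded along a subsequence, no bubble forms, and by Theorem~\ref{thm:blowup} the limit attains $I_\eps(\beta)$.

Suppose that $I_{\eps_n}(\beta)$ is not attained for a sequence $\eps_n\to0$. Since $I_\eps(\beta)\downarrow I_0(\beta)$, we can choose $\alpha_n\in(1,1+\eps_n]$ and minimizers $(A_n,u_n)$ with
\[
\eps_nM_n\to\infty,\qquad\cL^{\eps_n}_{\alpha_n}(A_n,u_n)\to I_0(\beta).
\]
Lemma~\ref{lem:rescale}(1) gives a bubble $\omega$. The gauge transformations used there are defined on small contractible sets, so we may extend them to $\Sigma$ without changing $\beta$.

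For large $R$, define $u_n'$ by changing $\hat u_n$ on $B_{2R}$ as follows. It equals $\omega(\infty)$ on $B_R$, and on $B_{2R}\setminus B_R$ it interpolates between $\omega(\infty)$ and $\hat u_n$ in a chart, which is a Fermi chart if $\omega$ is a disc. On this annulus $|\omega-\omega(\infty)|+R|d\omega|\le C/R$. Since $\hat A_n\to0$,
\[
\cL^0(A_n,u_n')\le I_0(\beta)-\int_{B_R}|d\omega|^2+CR^{-2}+o(1).
\]
For large $n$, the map $u_n$ is homotopic to $u_n'$ with $\omega$ attached at $x_n$. If $\omega$ is a sphere, we slide it along an arc from $x_n$ to $\partial\Sigma$. In either case $\beta$ is obtained by attaching to $u_n'$, at a boundary point, a class associated with $\omega$. Lemma~\ref{lem:attach}(1) gives $I_0(\beta)\le\cL^0(A_n,u'_n)+E_G(\omega)$. Letting $n\to\infty$ and then $R\to\infty$, we find $E(\omega)\le E_G(\omega)$. This contradicts (i).

\step2 (ii)$\Rightarrow$(iii). Suppose that $e_G(b)=e(b)$. Choose $y$ in the component of $K$ that contains the boundary of $b$. Let $\Sigma=D$ and $V=\mu^2$, where $\mu$ is a smooth invariant function whose zero set is the orbit $Gy$. Attaching $b$ to the constant map $y$ shows that $I_\eps(b)\le e(b)$. If $(A,u)$ attains $I_\eps(b)$ for some $\eps>0$, then
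\[
e(b)\ge\cL^\eps(A,u)\ge e_G(b)+\int_D\eps^2|F_A|^2+V(u).
\]
So $F_A=0$ and $u$ takes values in $Gy$. A map into a single orbit is parallel for some connection. Hence $e(b)=e_G(b)=0$, and so $\nabla_Au=0$. As $A$ is flat, $u=Sy$ for a map $S\colon D\to G$, and $b$ is trivial. Thus a non-trivial class with $e_G(b)=e(b)$ has no minimizer for any $\eps>0$.

\step3 If there is no horizontal bubble, (i) holds by Lemma~\ref{lem:attach}(2). Finally, assume (iii), and let $b$ be associated with a bubble $\omega$. Then $e_G(b)=0<E(\omega)$ if $b$ is trivial, and $e_G(b)<e(b)\le E(\omega)$ otherwise. If $\pi_1(F)$ is finite, only finitely many classes are associated with $\omega$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ham}]
It suffices to show that $e_G$ vanishes identically. By Lemma~\ref{lem:attach}(1) with $\Sigma=D$ and $V=0$, and by reflection of $D$, the elements with $e_G=0$ form a subgroup of $\pi_2(F,K,y)$.

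Let $T$ be the maximal torus and $\xi$ an element of its Lie algebra. Call a disc or sphere \emph{swept} if it has the form $v(re^{i\vartheta})=\exp(\vartheta\xi)c(r)$, where $c$ is a path of points fixed by $\exp(2\pi\xi)$. We require $c$ to be constant and fixed by $T$ near $r=0$, and for a sphere also near $r=\infty$. Let $A=-\chi(r)\xi\,d\vartheta$, where $\chi$ vanishes near these poles and $\chi=1$ wherever $c$ is not fixed by $T$. Then $|\nabla_Av|=|c'|$. Reparametrizing $c$ logarithmically makes $\int|\nabla_Av|^2$ as small as we like. So swept discs, and the classes associated with swept spheres, have $e_G=0$.

The map $\pi_1(T)\to\pi_1(G)\to\pi_1(K,y)$ is onto. So every loop in $K$ is homotopic to a loop $\exp(\vartheta\xi)y$ with $\exp(2\pi\xi)=1$, and such a loop bounds a swept disc. By the exact sequence of the pair, it remains to show that swept spheres generate $\pi_2(F)$.

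Choose a circle in $T$ with the same fixed points as $T$. As in Frankel \cite{Fk}, its Hamiltonian is a Morse function with even indices. Hence $F$ is simply connected and $\pi_2(F)=H_2(F)$. The descending manifold of a critical point of index $2$ is obtained by rotating a single gradient line, which ends at a lower fixed point. Its closure is therefore homotopic to a swept sphere. The descending discs generate the relative groups $H_2$ of consecutive sublevel sets. By induction on the critical values, these spheres generate $H_2(F)$.
\end{proof}

\subsection{Min--max fields}
The idea is to deform a family with small current by a flow that keeps the current small.

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
\step1 There is $\delta>0$ such that every $s$-bubble with $s\in[0,1]$ and $E(\omega)\le W_0+\delta$ satisfies $\int|j_\omega(d\omega)|^2>3\delta$. Otherwise take a sequence of counterexamples with $\delta\to0$, and rescale each at a maximum point of its gradient. By Lemma~\ref{lem:local} they converge locally to an $s$-bubble with zero current and energy at most $W_0$. The first variation of $\cJ$ vanishes at such a map. So it is a horizontal bubble for the original metric, contrary to the hypothesis.

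\step2 There are $\eps_0>0$ and $C$ with the following property. If $\eps\le\eps_0$, $1<\alpha\le1+\eps$ and $s\in[0,1]$, then every critical point of $\cL^\eps_{\alpha,s}$ with $\cL_\alpha^\eps\le W_0+\delta$ and $\cJ\le3\delta$ satisfies
\begin{equation}\label{eq:gap}
\eps\max|\nabla_Au|\le C,\qquad\cJ<\delta .
\end{equation}
Indeed, such points are smooth modulo gauge by Proposition~\ref{prop:reg}. For a sequence of them with $\eps_n\to0$, Step 1 and Lemma~\ref{lem:rescale}(1) show that $\eps_nM_n$ is bounded. Then $\cJ\to0$ by Lemma~\ref{lem:rescale}(2).

\step3 Fix $\eta\in(0,\delta)$ and a family in $\Gamma$ with $\cL^0(A_z,u_z)<W_0+\eta$. For $t>0$, let $a_z$ be the pointwise minimizer of $|\nabla_{A_z}u_z+au_z|^2+t|a|^2$. It is smooth and depends continuously on $z$. Replacing $A_z$ by $A_z+a_z$ does not increase $\cL^0$. The new current is $-ta_z$, and $t^2|a_z|^2\le t|\nabla_{A_z}u_z|^2$. So we may assume that $\cJ<\delta$ on the family. For all small $\eps$ and all $\alpha\in(1,1+\eps]$, we then have $\cL^\eps_\alpha<W_0+\eta$ on it.

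\step4 Fix such $\eps$ and $\alpha$, and write $\cL=\cL_\alpha^\eps$. In the component of $\sA_1^2\times\sS^p_{1,K}$ that contains the family, put
\[
\mathcal X=\{W_\eps\le\cL\le W_0+\eta,\ \cJ\le3\delta\},\qquad\mathcal X'=\mathcal X\cap\{\cJ\ge\delta\}.
\]
We claim that $\cL$ has a critical point in $\mathcal X$. Suppose not. By Lemma~\ref{lem:PS} and \eqref{eq:gap}, there is $c>0$ such that
\[
\|D\cL\|\ge2c\ \text{ on }\mathcal X,\qquad\|D\cL+sD\cJ\|\ge2c\ \text{ on }\mathcal X'\text{ for all }s\in[0,1].
\]
At each point of $\mathcal X'$ there is then a vector $v$ with $\|v\|<1$ for which both $D\cL(v)$ and $D(\cL+\cJ)(v)$ are less than $-c$. Otherwise the convex set of pairs of these values could be separated from the quadrant $(-\infty,-c)^2$, which would give $\|D\cL+sD\cJ\|\le c$ for some $s\in[0,1]$. A partition of unity now yields a locally Lipschitz vector field $Y$ with $\|Y\|\le1$ and
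\[
D\cL(Y)\le0\ \text{ everywhere},\qquad D\cL(Y)\le-c\ \text{ on }\mathcal X,\qquad D(\cL+\cJ)(Y)\le0\ \text{ on }\mathcal X'.
\]
Its flow exists for all time. Indeed, by the Kato and Sobolev inequalities, the $L^q$ norms of $A$, $q<\infty$, stay bounded along a path of finite length. So along such a path the norms \eqref{eq:norm} are uniformly equivalent to a fixed one.

Flow the family for a time $t_0>\eta/c$. Since $p>2$, the result can be approximated by smooth families in $\Gamma$. As $\cL\ge\cL^\eps$, some trajectory has $\cL\ge W_\eps$ at time $t_0$. Along this trajectory $\cL$ decreases by less than $\eta<\delta$ in total. Its current $\cJ$ starts below $\delta$, and $\cL+\cJ$ does not increase while $\delta\le\cJ\le3\delta$. Hence $\cJ$ never reaches $2\delta$. So the trajectory stays in $\mathcal X$, and $\cL$ decreases by at least $ct_0>\eta$. This contradiction proves the claim.

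\step5 Let $\alpha\to1$ with $\eps$ fixed. By \eqref{eq:gap} no bubble forms, and Theorem~\ref{thm:blowup} gives smooth convergence modulo gauge. The limit is a YMH field in the required homotopy class, with $W_\eps\le\cL^\eps\le W_0+\eta$. Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Two examples}
The first example shows that the convergence in Theorem~\ref{thm:blowup}(2) and the order of the quantifiers in Theorem~\ref{thm:min}(ii) cannot be improved. It rests on Bogomol'nyi's inequality \cite{Bo}.

\begin{ex}\label{ex:sharp}
Let $\Sigma=[0,1]\times S^1$ be flat, where $S^1=\R/2\pi\mathbb Z$, and let $V=0$. Give $F=S^2\times S^1$, with points $(v,t)$, the metric $|dv|^2+(1-v_3^2/2)^{-1}dt^2$. Let $G=S^1$ rotate $S^2$ about the vertical axis, and let $K=\{v_3=0\}$.

There is no horizontal bubble. The component $t$ of a bubble lifts to $\R$, and testing its equation with $t$ shows that it is constant. A horizontal $v$ has rank at most one, so it is constant by conformality.

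Let $\beta_k$ be the class obtained by attaching a positively oriented hemisphere to the map $(v_0,kx^2)$, where $v_0$ lies on the equator. By Lemma~\ref{lem:attach}, $I_\eps(\beta_k)\le4\pi+k^2|\Sigma|$. For any pair in this class,
\begin{gather*}
\int|\nabla_Av|^2\ge2\int v\cdot(\nabla_{A,1}v\times\nabla_{A,2}v)=4\pi+2\int A\wedge dv_3=4\pi+2\int v_3f,\\
\int\frac{|dt|^2}{1-v_3^2/2}\ge\int2k\,\partial_2t-k^2\Bigl(1-\frac{v_3^2}2\Bigr)=k^2|\Sigma|+\frac{k^2}2\int v_3^2 .
\end{gather*}
Hence
\[
\cL^\eps\ge4\pi+k^2|\Sigma|+\int\eps^2f^2+2v_3f+\tfrac12k^2v_3^2 .
\]
If $k\eps>\sqrt2$, the last quadratic form is positive definite. A minimizer would then have $v_3\equiv0$, which is impossible because $v$ has signed area $2\pi$. So for each $\eps>0$, the class $\beta_k$ has no minimizer when $k$ is large.

In particular, the minimizers of $\cL_\alpha^1$ in $\beta_2$ must bubble as $\alpha\to1$. By Theorem~\ref{thm:blowup}(4), their connections do not converge in $C^1$. No other choice of gauge helps, because gauge transformations between two $C^0$-bounded sequences of connections are uniformly Lipschitz.
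\end{ex}

The second example shows that the fields we find need not be perturbations of solutions of the problem with $\eps=0$.

\begin{ex}
Let $G=S^1$ act on $F=S^3$ by the Hopf action. Let $K$ be an orbit, $\Sigma=D$ and $V=0$. The horizontal distribution is a contact structure, so a horizontal map has rank at most one and there is no horizontal bubble. By Theorem~\ref{thm:min}, every class in $\pi_2(F,K)=\mathbb Z$ contains a minimizer for small $\eps$. For $\eps=0$, minimizing over $A$ leaves the Dirichlet energy of maps $D\to S^2$ with constant boundary values. That problem has no non-constant critical point, by Lemaire's theorem \cite{Le}.
\end{ex}

\appendix
\section{Some known results}\label{sec:app}

\begin{lem}[{\cite{Uh}, \cite[Thms.~7.1 and 8.1]{We}}]\label{lem:gauge}
Let $q\in\{2,4\}$. The following hold with gauge transformations of class $L_2^q$.
\begin{enumerate}
\item A sequence in $\sA_1^q$ whose curvatures are bounded in $L^q$ has a subsequence that converges weakly in $L_1^q$ modulo gauge.
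\item Given $A'\in\sA_1^q$ and $L$, there are $\delta>0$ and $C$ with the following property. If $\|A-A'\|_{L^4}\le\delta$ and $\|A-A'\|_{L_1^q}\le L$, then $A$ is gauge equivalent to $A'+a$, where $D_{A'}^*a=0$ and $\nu\lh a=0$. The norms of $a$ in $L^4$ and $L_1^q$ are at most $C$ times those of $A-A'$.
\item Every $A'\in\sA_1^q$ can be put in good gauge.
\end{enumerate}
\end{lem}

To deduce (3), apply (2) to a smooth connection $A_0$ close to $A'$. The relative Coulomb condition is gauge covariant and symmetric in the two connections. So the inverse gauge transformation puts $A'$ in Coulomb gauge relative to $A_0$. A smooth gauge transformation of both then makes $\nu\lh A_0=0$.

\begin{lem}[{see \cite[Ch.~7]{Mo}, \cite{Sc}}]\label{lem:hodge}
Let $a\in L_1^2$ be a $1$-form with $\nu\lh a=0$. For $1<q<\infty$ and $k\ge0$,
\[
\|a\|_{L^q_{k+1}}\le C\bigl(\|da\|_{L^q_k}+\|d^*a\|_{L_k^q}+\|a\|_{L^q}\bigr)
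\]
whenever the right side is finite. The same holds in H\"older spaces and, by real interpolation, with $L^{2,1}$ in place of $L^q$. Moreover, functions on $\Sigma$ satisfy $\|g\|_{C^0}\le C(\|dg\|_{L^{2,1}}+\|g\|_{L^1})$.
\end{lem}

\begin{lem}\label{lem:harm}
\begin{enumerate}
\item Suppose that $u\in\sS^2_{1,K}$ and $g\in L^2$ satisfy $\int\ip{du,d\psi}=\int\ip{g,\psi}$ for all admissible $\psi$. Then $u\in L_2^q$ for $1<q<2$. \textup{(See \cite[Sect.~3]{JLZ1}, and \cite[Thm.~1.2]{SZ} if $\dim K=0$.)}
\item Isolated singularities of harmonic maps of finite energy are removable, in the interior and on the free boundary. Every bubble is weakly conformal, and its energy is at least a positive constant depending only on $F$ and $K$. \textup{(See \cite{SU,Fr,JLZ1}.)}
\end{enumerate}
\end{lem}

\end{document}
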